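\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\Gs}{\mathscr{G}}
\newcommand{\Ms}{\mathscr{M}}
\newcommand{\Ns}{\mathscr{N}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\eb}{{\ov\eta}}
\newcommand{\spe}{\mathrm{sp}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Desc}{Desc}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\numberwithin{thm}{subsection}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
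\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{setup}[thm]{Setup}
\newtheorem{claim}{Claim}
\newtheorem*{statement}{Statement}

\title{Specialization of N\'eron-Severi groups in arbitrary families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Ambrosi and Christensen showed that a smooth proper family over an algebraically closed field of characteristic $p$ other than $\ov{\F}_p$ has a closed fiber with the generic Picard number. We prove this for every morphism of finite type, assuming neither smoothness, properness, flatness nor separatedness. On a dense set of closed fibers, the specialization map of N\'eron-Severi groups is an isomorphism after inverting $p$. If the morphism is proper, or is separated with normal geometric generic fiber, we obtain an integral isomorphism, in characteristic $0$ as well. Finally, we construct families of nonproper, nonnormal varieties in which the N\'eron-Severi group grows at every closed point: by index $p$ in characteristic $p$, and in rank in characteristic $0$.
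\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $X$ be a scheme of finite type over an algebraically closed field. We write $\NS(X)$ for its group of line bundles modulo algebraic equivalence, and we put $\rho(X)=\dim_\Q\NS(X)\otimes\Q$. Our main result is the following (specialization maps are defined in Section \ref{sec:NS}).

\begin{thm}\label{thm:1}
Let $K\not\cong\ov{\F}_p$ be an algebraically closed field of characteristic $p>0$. Let $S$ be an integral $K$-scheme of finite type with geometric generic point $\eb$, and let $X\to S$ be any morphism of finite type. Then $\NS(X_\eb)[1/p]$ is a finitely generated $\Z[1/p]$-module, and the specialization map
\[\NS(X_\eb)[1/p]\to\NS(X_s)[1/p]\]
is an isomorphism for a Zariski dense set of $s\in S(K)$. In particular $\rho(X_s)=\rho(X_\eb)$ for these $s$.
\end{thm}

For smooth proper morphisms, the equality of ranks is due independently to A. Christensen \cite[Theorem 1.0.1]{Chr}, where properness is implicit in the statement, and to E. Ambrosi \cite{Amb}. The smooth proper case in characteristic $0$ is due to Y. Andr\'e \cite[Th\'eor\`eme 5.2]{And}, with a second proof by D. Maulik and B. Poonen \cite{MP}. The field $\ov\F_p$ has to be excluded, as the square of a nonisotrivial elliptic curve shows \cite[\S1]{MP}. For arbitrary proper morphisms over uncountable fields, see S. Schr\"oer \cite[\S9]{Sch}. The difficulty lies with countable fields such as $\ov{\F_p(t)}$. Singular fibers add jumps that do not occur on a resolution; an instance is \cite[Example 6]{Kol}.

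For two large classes of morphisms there is no need to invert $p$, and the characteristic may be $0$.

\begin{thm}\label{thm:2}
Let $K$ be an algebraically closed field which is not algebraic over a finite field, and let $S$ be an integral $K$-scheme of finite type. Let $X\to S$ be a morphism of finite type which is proper, or which is separated with $X_\eb$ normal. Then $\NS(X_\eb)$ is finitely generated, and the specialization map $\NS(X_\eb)\to\NS(X_s)$ is an isomorphism for a Zariski dense set of $s\in S(K)$.
\end{thm}

Ambrosi also proved that the jumping locus of a smooth proper family over an infinite finitely generated field is sparse, in the sense recalled in Section \ref{sec:sparse}. This too holds for all families.

\begin{thm}\label{thm:3}
Let $k$ be an infinite finitely generated field of characteristic $p>0$, let $B$ be an integral $k$-scheme of finite type, and let $X\to B$ be of finite type. The closed points $b\in B$ with $\rho(X_{\ov b})\neq\rho(X_\eb)$ form a sparse set. In particular, equality holds on a dense set of points of bounded degree, and on a dense set of $k$-points if $B$ is open in an affine space.
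\end{thm}

The proofs take the smooth projective case as an input and combine it with N\'eron's specialization argument. The link between the two is Proposition \ref{prop:kernel}, which controls the component groups of kernels of homomorphisms. For Theorem \ref{thm:1} we apply it to a simplicial Picard scheme of the kind studied by L. Barbieri-Viale and V. Srinivas \cite{BVS}, and we return to $X$ by the descent theorem of B. Bhatt and P. Scholze \cite{BS}. That theorem has been applied to N\'eron-Severi groups of proper schemes over finite fields by K. V. Shuddhodan and V. Srinivas \cite{SS}. The passage from normal to proper schemes follows F. Oort's d\'evissage \cite{Oort}.

Theorem \ref{thm:2} removes the smoothness hypothesis from \cite[Theorem 7.1]{MP} and from its analogue in \cite{Amb}. The deduction is the one given there.

\begin{cor}
Let $K$ and $S$ be as in Theorem \ref{thm:2}. A proper morphism $X\to S$ whose closed fibers are all projective is projective over a dense open subset of $S$.
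\end{cor}
\begin{proof}
After a generically finite base change, Theorem \ref{thm:2} gives a closed point $s$ and a line bundle $L$ on $X$ such that $L_s$ is algebraically equivalent to an ample bundle. Then $L_s$ is ample, hence so is $L_\eb$ \cite[III, 4.7.1]{EGA}. Projectivity descends along field extensions and spreads out from the generic point.
\end{proof}

\subsection{Nonproper counterexample}
The natural common generalization of Theorems \ref{thm:1} and \ref{thm:2} would be the following.

\begin{statement}
Let $K$ and $S$ be as in Theorem \ref{thm:2}, and let $X\to S$ be of finite type with $\NS(X_\eb)$ finitely generated. Then $\NS(X_\eb)\to\NS(X_s)$ is an isomorphism for some $s\in S(K)$.
\end{statement}

Only fields of finite transcendence degree are at issue, since otherwise one can take $s$ generic over a field of definition. The statement fails over every such field.

\begin{thm}\label{thm:4}
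Let $K$ be an algebraically closed field of characteristic $p\geq0$ and of finite transcendence degree over its prime field. Let $S=\A^1_K\setminus\{0,1\}$. There is a flat, separated morphism of finite type $X\to S$ whose geometric fibers are integral with normalization $\PP^1\times\PP^1\times\A^5$, such that the bidegree identifies
\[\NS(X_\eb)=\Z\oplus p\Z\qquad\text{and}\qquad\NS(X_s)=\Z\oplus\Z\quad\text{for all }s\in S(K).\]
\end{thm}

Thus $p$ must be inverted in Theorem \ref{thm:1}. Moreover, the analogue of that theorem in characteristic $0$ is false even for ranks: over $\ov\Q$ we have $\rho(X_\eb)=1$, while every closed fiber has $\rho(X_s)=2$. Theorem \ref{thm:4} is proved in Section \ref{sec:counter}.

\section{Notation and conventions}
Throughout, $K$ is algebraically closed of characteristic $p\geq 0$, and $S$ is an integral $K$-scheme of finite type. We fix an algebraic closure $\Omega$ of its function field and put $\eb=\Spec\Omega$. A \emph{point} $s$ of $S$ is an element of $S(K)\cup\{\eb\}$. Its field, $K$ or $\Omega$, is denoted by $\kappa$, and a subscript $s$ denotes the fiber. Group schemes are commutative.

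A \emph{refinement} of $S$ is an integral $K$-scheme $S'$ of finite type with a dominant, generically finite morphism to $S$ and a lift of $\eb$. To \emph{refine} $S$ is to replace it by a refinement and pull everything back. The limit of all refinements is $\eb$. Hence finitely many schemes of finite type, morphisms and coherent sheaves over $\Omega$ extend over $S$ after refining. So do properties such as smoothness, properness, surjectivity and geometric connectedness of fibers \cite[IV, \S\S8, 9, 17]{EGA}. By generic flatness, we may also arrange that finitely many given kernels and proper higher direct images of coherent sheaves are $S$-flat and commute with base change on $S$. We refer to all of this as \emph{spreading out}.

\section{Background}

\subsection{N\'eron-Severi groups}\label{sec:NS}
Let $V$ be of finite type over an algebraically closed field. The group $\Pic^0(V)$ consists of the differences $L_{t}-L_{t'}$, where $T$ is a connected scheme of finite type, $L\in\Pic(V\times T)$, and $t,t'\in T$ are closed points. It is generated by the differences for which $T$ is a smooth connected curve. By definition $\NS(V)=\Pic(V)/\Pic^0(V)$.

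Let $X\to S$ be of finite type, and suppose that $\NS(X_\eb)$ is finitely generated. Spread out line bundles $L_1,\dots,L_r$ generating it, together with algebraic equivalences realizing a finite generating set of relations. For every point $s$ of the resulting refinement, $L_{i,\eb}\mapsto L_{i,s}$ defines a homomorphism
\[\spe_s\colon\NS(X_\eb)\to\NS(X_s).\]
Two sets of choices give the same maps after a further refinement. The same construction applies to $\NS[1/p]$ when $\NS(X_\eb)[1/p]$ is finitely generated over $\Z[1/p]$. In Theorems \ref{thm:1} and \ref{thm:2}, the assertion is that $\spe_s$ is an isomorphism for a dense set of $K$-points of any refinement on which it is defined.

We use the following facts about the fppf Picard functor.

\begin{prop}\label{prop:pic}
Let $X\to S$ be proper.
\begin{enumerate}[(a)]
\item After shrinking $S$, the functor $\Pic_{X/S}$ is a group scheme locally of finite type, and $\Pic^\tau_{X/S}$ is an open subgroup of finite type. The component group $\NS(X_s)$ of each geometric fiber is finitely generated \cite[XII 1.2, XIII 4.7 and 5.1]{SGA6}.
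\item Multiplication by a nonzero integer on $\Pic_{X/S}$ is of finite type \cite[XIII 3.6]{SGA6}.
\item If $X\to S$ is smooth, the cokernel of $\spe_s$ has no $\ell$-torsion for primes $\ell\neq p$ \cite[Proposition 3.6]{MP}.
\end{enumerate}
\end{prop}

\subsection{Pinching}
Let $\wt Z\subseteq\wt X$ be a closed subscheme and $\wt Z\to Z$ a finite surjection, all of finite type over $S$. If $\wt X$ is quasi-projective, the pushout $X$ is a scheme of finite type, and $\nu\colon\wt X\to X$ is finite, surjective, and an isomorphism outside $Z$ \cite[Th\'eor\`eme 5.4]{Fer}. Every reduced scheme of finite type is also such a pushout, with $\wt X$ its normalization and $Z,\wt Z$ the conductor subschemes. In both cases the sequence
\[0\to\OO_X\to\nu_*\OO_{\wt X}\oplus\OO_Z\to\nu_*\OO_{\wt Z}\to0\]
is exact. So if $\wt X$, $Z$ and $\wt Z$ are $S$-flat, then $X$ is $S$-flat and its formation commutes with base change. The corresponding sequence of units gives an exact sequence
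\begin{equation}\label{eq:MV}
\OO(\wt X)^\times\times\OO(Z)^\times\to\OO(\wt Z)^\times\to\Pic X\to\Pic\wt X\times\Pic Z\to\Pic\wt Z.
\end{equation}

\subsection{Sparse sets}\label{sec:sparse}
Let $k$ be an infinite finitely generated field and $B$ an integral $k$-scheme of finite type. Given a dense open $U\subseteq B$ and a finite surjection $T\to U$ with $T$ integral, let $H(T)$ be the set of closed points of $U$ with exactly one preimage in $T$. A set of closed points of $B$ is \emph{sparse} if it is disjoint from some $H(T)$. This restates \cite[Definition 8.1]{MP}. A finite union of sparse sets is sparse, because two covers are generically dominated by a third.

Each $H(T)$ contains a dense set of points of bounded degree. Indeed, after shrinking, $U$ is finite over a dense open $V\subseteq\A^n_k$, and $T\to V$ is a universal homeomorphism followed by a connected finite \'etale cover. By Hilbert's irreducibility theorem \cite[Chapter 9]{Lang}, a dense set of points of $V(k)$ have a single preimage in $T$.

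\begin{thm}[Andr\'e, Ambrosi]\label{thm:AA}
Let $B$ be smooth and geometrically connected, and let $Y\to B$ be smooth and projective. The closed points $b$ with $\rho(Y_{\ov b})>\rho(Y_\eb)$ form a sparse set.
\end{thm}

See \cite[Th\'eor\`eme 5.2]{And} and \cite[\S8]{MP} in characteristic $0$, and \cite[Corollary 1.7.1.3]{Amb} in characteristic $p$. We also need N\'eron's theorem in the following form. The proof is that of \cite[\S11.1]{Serre}.

\begin{lem}\label{lem:neron}
Let $B$ be normal, and let $G$ be $\G_m$ or an abelian scheme over $B$. Assume that $G[\ell]$ is constant for some prime $\ell$ invertible in $k$. If $\Gamma\subseteq G(B)$ is finitely generated, then $\Gamma\to G(k(b))$ is injective for all closed points $b$ outside a sparse set.
\end{lem}
\begin{proof}
The saturation of $\Gamma$ in $G(k(B))$ is finitely generated. For abelian schemes this follows from the Mordell--Weil--N\'eron theorem. For $\G_m$, the saturation lies in the unit group of a normal domain of finite type over $\Z$, and this group is finitely generated \cite[Chapters 2 and 6]{Lang}. Shrinking $B$, we may therefore assume that $\Gamma$ is saturated and that its torsion injects into every fiber.

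Let $\gamma$ run over representatives of the nonzero classes of $\Gamma/\ell\Gamma$. Each component $T$ of the finite \'etale cover $[\ell]^{-1}(\gamma)\to B$ has degree greater than $1$. If $b$ lies in all the sets $H(T)$, it follows that $\Gamma/\ell\Gamma$ injects into $G(k(b))/\ell G(k(b))$. Let $N$ be the kernel of $\Gamma\to G(k(b))$. Every element of $N$ has the form $\ell y$ with $y\in\Gamma$, and after subtracting an $\ell$-torsion section we have $y\in N$. Thus $N=\ell N$. Since $N$ is finitely generated and torsion free, $N=0$.
\end{proof}

\subsection{Typical points}

\begin{defi}
A \emph{test} on $S$ consists of a smooth projective morphism $Y\to S$, a separated group scheme $G\to S$ of finite type, and a finitely generated subgroup $\Gamma\subseteq G(S)$. A point $s$ \emph{passes} the test if $\rho(Y_s)=\rho(Y_\eb)$ and $\Gamma\to G(s)$ is injective. A property holds for \emph{typical} $s$ if, after refining $S$, it holds at all points passing some test.
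\end{defi}

The point $\eb$ passes every test, and tests pull back to refinements. Two tests can be combined by taking the disjoint union of the $Y$ and the products of the $G$ and of the $\Gamma$; here we use that $\rho(Y_s)\geq\rho(Y_\eb)$ always. So finitely many properties which each hold for typical $s$ hold simultaneously for typical $s$.

For a related density theorem concerning the conditions on $\Gamma$, see \cite[\S2]{FW}.

\begin{prop}\label{prop:exist}
Assume that $K$ is not algebraic over a finite field, and fix a test on $S$.
\begin{enumerate}[(a)]
\item The $K$-points passing the test are Zariski dense.
\item Suppose $p>0$. After refining $S$, over every sufficiently large finitely generated subfield $k\subseteq K$ there are a model $B$ of $S$ and a sparse set $\Sigma$ such that every $K$-point above a closed point of $B$ outside $\Sigma$ passes the test.
\end{enumerate}
\end{prop}
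\begin{proof}
By Chevalley's theorem, $(G_\eb)_\red$ has a filtration whose quotients $G_i$ are finite groups, abelian varieties, $\G_m$ or $\G_a$. It induces a filtration of $\Gamma$ with quotients $\Gamma_i\subseteq G_i(\Omega)$. After spreading out, $\Gamma$ injects into $G(s)$ as soon as each $\Gamma_i$ injects into $G_i(s)$. For finite $\Gamma_i$ this holds on a dense open set. This takes care of the finite $G_i$, and of $\G_a$ when $p>0$.

Refine $S$ so that it is smooth and affine, and so that $G_i[\ell]$ is constant for the abelian and multiplicative quotients, for some prime $\ell\ne p$. Descend everything to a model $B$ over an infinite finitely generated field $k\subseteq K$. By Theorem \ref{thm:AA} and Lemma \ref{lem:neron}, there is a cover $T\to U\subseteq B$, with $U$ affine, such that all the conditions hold above $H(T)$, except for those coming from $\G_a$ when $p=0$. This proves (b), and (a) for $p>0$.

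Let $p=0$. Choose a basis $f_1,\dots,f_r$ of the $k$-subspace of $\OO(U)$ spanned by the remaining $\Gamma_i$; we may assume $r\geq1$. Since $U$ may be shrunk, it suffices to find one $b\in H(T)$ at which the values $f_i(b)$ are linearly independent over $k$. The function $\Delta=\det(f_i(x_j))$ on $U^r$ is nonzero, and $\Delta^2$ descends to the symmetric power $U^r/\mathfrak S_r$. As $U$ is geometrically integral,
\[T\times_kU^{r-1}\to U^r\to U^r/\mathfrak S_r\]
are finite surjections of integral schemes. Choose a closed point of $U^r/\mathfrak S_r$ at which $\Delta^2\neq0$ and which has a single preimage in $T\times_kU^{r-1}$. Its unique preimage $z\in U^r$ is fixed by $\mathfrak S_r$, so all $r$ projections send $z$ to the same closed point $b\in U$. The one-point scheme $T_b\times_bz$ surjects onto $T_b$, so $b\in H(T)$. If $\sum a_if_i$ vanishes at $b$ with $a_i\in k$, then all $r$ of its pullbacks vanish at $z$. As $\Delta(z)\neq0$, every $a_i$ is zero.
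\end{proof}

It therefore suffices to prove that the maps in Theorems \ref{thm:1} and \ref{thm:2} are isomorphisms for typical $s$.

\subsection{Steady group schemes}

\begin{defi}
A group scheme $P\to S$ locally of finite type is \emph{admissible} if, after refining $S$, it has an open subgroup $P^0$ of finite type with geometrically connected fibers. We then write $\pi(P_s)=P(s)/P^0(s)$. We call $P$ \emph{steady} if it is admissible and if, after refining $S$, some finitely generated subgroup $\Lambda\subseteq P(S)$ surjects onto $\pi(P_s)$ for typical $s$.
\end{defi}

After refining, any $S$-scheme of finite type is a finite disjoint union of schemes which have a section and geometrically connected fibers. Hence group schemes of finite type are steady, and a group scheme with an open subgroup of finite type is admissible. In particular, $\Pic_{X/S}$ is admissible for proper $X\to S$. Finitely generated constant groups, and finite products of steady groups, are steady.

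\begin{rmk}\label{rmk:open}
Let $P$ be admissible and $\Lambda\subseteq P(S)$ finitely generated. For $\lambda\in\Lambda$ the set $\lambda^{-1}(P^0)$ is open, so it contains the generic point if it is nonempty. The $\lambda$ for which it is nonempty thus form a finitely generated group. After shrinking $S$, every element of $\Lambda$ which lies in $P^0$ at one point therefore lies in $P^0(S)$. Then the kernel of $\Lambda\to\pi(P_s)$ is independent of $s$.

In particular, if $P$ is steady, then $\lambda_\eb\mapsto\lambda_s$ defines an isomorphism $\pi(P_\eb)\cong\pi(P_s)$ for typical $s$. Here $\Lambda$ may be enlarged to contain any given finite set of sections.
\end{rmk}

\begin{prop}\label{prop:smooth}
If $Y\to S$ is smooth and projective, then $P=\Pic_{Y/S}$ is steady.
\end{prop}
\begin{proof}
Spread out generators of $\NS(Y_\eb)$, and let $\Lambda\subseteq P(S)$ be the group they generate. By Remark \ref{rmk:open}, $\spe_s$ is injective. For typical $s$ its cokernel is therefore finite. By Proposition \ref{prop:pic}(c), it remains to exclude $p$-torsion in the cokernel when $p>0$.

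Let $\lambda$ run over representatives of $\Lambda/p\Lambda$. By Proposition \ref{prop:pic}(b), the schemes $W_\lambda=[p]^{-1}(\lambda+P^0)$ are of finite type. After refining, finitely many sections meet every connected component of every geometric fiber of the $W_\lambda$. Each of these sections lies in $\Lambda+P^0$ at $\eb$, and hence everywhere after shrinking. Now suppose that $x\in P(s)$ and $px\in\Lambda_s+P^0(s)$. After changing $x$ by an element of $\Lambda_s$, it lies in some $W_\lambda(s)$. It is then in the same component as one of our sections, so $x\in\Lambda_s+P^0(s)$.
\end{proof}

\begin{prop}\label{prop:kernel}
Let $u\colon P\to Q$ be a homomorphism with $P$ steady and $Q$ admissible. Then $R=\ker u$ is steady.
\end{prop}
\begin{proof}
The open subgroup $R\cap P^0$ of $R$ is of finite type, so it is steady and $R$ is admissible. Choose $\Lambda\subseteq P(S)$ as in the definition, and shrink $S$ so that Remark \ref{rmk:open} applies to $u(\Lambda)$. Put $\Lambda_1=\{\lambda\in\Lambda:u(\lambda)\in Q^0(S)\}$.

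Spread out the cokernel of $P^0_\eb\to Q^0_\eb$. This gives a homomorphism $q\colon Q^0\to C$ to a separated group scheme of finite type, with $qu(P^0)=0$. Put $\Gamma=qu(\Lambda_1)\subseteq C(S)$, and let $\lambda_1,\dots,\lambda_m$ generate the kernel of $\Lambda_1\to\Gamma$. There are $a_i\in P^0(\Omega)$ with $u(a_i)=u(\lambda_i)_\eb$. Spreading them out, we get sections $\mu_i=\lambda_i-a_i\in R(S)$.

For typical $s$, we have $P(s)=\Lambda_s+P^0(s)$, and $\Gamma$ injects into $C(s)$. Let $x\in R(s)$, and write $x=\lambda_s+a$ with $\lambda\in\Lambda$ and $a\in P^0(s)$. Then $u(\lambda)_s=-u(a)\in Q^0(s)$, so $\lambda\in\Lambda_1$. Moreover $qu(\lambda)_s=0$, so $qu(\lambda)=0$, and $\lambda$ is an integral combination of the $\lambda_i$. Hence $R(s)$ is generated by the $\mu_{i,s}$ and $(R\cap P^0)(s)$. Since $R\cap P^0$ is steady, so is $R$.
\end{proof}

\begin{lem}\label{lem:ext}
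Let $u\colon P\to Q$ be a homomorphism with $P$ admissible and $Q$ steady. Suppose that for every point $s$, the group $\pi(P_s)$ is finitely generated and $P(s)\to Q(s)$ is surjective with kernel contained in $P^0(s)$. Then $P$ is steady.
\end{lem}
\begin{proof}
The group $Q^0(s)/u(P^0(s))$ is a subquotient of $\pi(P_s)$, so it is finitely generated. It is also the group of $\kappa$-points of a smooth connected algebraic group. If it were nonzero, it would surject onto the $\kappa$-points of $\G_a$, of $\G_m$ or of a nonzero abelian variety, none of which is finitely generated. So it vanishes, and $\pi(P_s)\cong\pi(Q_s)$. Now lift generators of a suitable $\Lambda\subseteq Q(S)$ to $P(\Omega)$ and spread them out.
\end{proof}

\section{Proof of Theorem \ref{thm:1}}\label{sec:proof1}
In this section $p>0$, and $X\to S$ is any morphism of finite type.

\begin{setup}\label{set:cover}
Working first over $\Omega$, we construct smooth projective schemes $\ov X_0,\ov X_1,\ov X_2$ and complements $X_i\subseteq\ov X_i$ of strict normal crossings divisors. We use de Jong's theorem \cite[Theorem 4.1]{dJ} three times.

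Cover $X_\eb$ by finitely many separated open sets, using just one if $X_\eb$ is separated. Let $a_0\colon X_0\to X_\eb$ be a disjoint union of generically \'etale alterations of their reduced irreducible components. The scheme $X_0\times_{X_\eb}X_0$ is locally closed in $\ov X_0^2$. Altering the components of its closure gives $(d_1,d_0)\colon\ov X_1\to\ov X_0^2$, restricting to a proper surjection $X_1\to X_0\times_{X_\eb}X_0$. Let $M\subseteq X_1^3$ be the closed subscheme of triples $(y_0,y_1,y_2)$ whose images in $X_0^2$ have the form $(v,w)$, $(u,w)$, $(u,v)$. Altering the components of its closure gives $(d_0,d_1,d_2)\colon\ov X_2\to\ov X_1^3$, restricting to a surjection $X_2\to M$.

Spread this out over $S$. We arrange that each connected component of $\ov X_i$ has geometrically connected fibers and a chosen section inside $X_i$. We also arrange that the boundary components are smooth over $S$, with distinct and geometrically connected fibers. Let $D_i$ be the group of divisors supported on the boundary of $\ov X_i$. Let $\T_i$ be the split torus of units on $\ov X_i$, with one factor $\G_m$ for each component.
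\end{setup}

We write $\delta$ for the alternating sum or product of the pullbacks $d_j^*$. It applies to boundary divisors, line bundles and trivializations, and $\delta\delta$ is canonically trivial.

Fix a point $s$ and a $\kappa$-scheme $T$ of finite type. A \emph{datum} over $T$ is a line bundle $L$ on $X_{0,s}\times T$ together with a trivialization $\phi$ of $\delta L$ on $X_{1,s}\times T$ such that $\delta\phi=1$. Let $\Desc_s(T)$ be the group of isomorphism classes of data.

\begin{lem}\label{lem:descent}
Pullback induces an isomorphism $\Pic(X_s\times T)[1/p]\cong\Desc_s(T)[1/p]$.
\end{lem}
\begin{proof}
Frobenius acts on both groups as multiplication by $p$. Inverting $p$ thus amounts to replacing all schemes by their perfections, which we do. We omit $s$ and $T$ from the notation. By \cite[Theorem 4.1]{BS}, vector bundles on perfect schemes, and their sections, satisfy descent along $v$-covers. These include open covers and perfections of proper surjections.

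Let $(L,\phi)$ be a datum. At a geometric point $y$ of $X_1$ above $(u,v)$, regard $\phi(y)$ as an isomorphism $L_u\to L_v$. If $y'$ also lies above $(u,v)$, choose $y''$ above $(v,v)$. Both $(y'',y,y)$ and $(y'',y',y)$ lie in $M$, so
\[\phi(y)=\phi(y'')\phi(y)=\phi(y').\]
Perfect schemes are reduced, so identities between sections can be checked at geometric points. Hence $\phi$ descends to $X_0\times_XX_0$ and satisfies the cocycle condition there. Data are therefore the same as ordinary descent data for the $v$-cover $X_0\to X$, and these are the same as line bundles on $X$.
\end{proof}

Let $D_1'=\ker(\delta\colon D_1\to D_2)$, viewed as a constant group scheme. Let $P$ be the functor of triples $(L,E,\phi)$ in which $L$ is a line bundle on $\ov X_0$ rigidified along the chosen sections, $E\in D_1'$, and $\phi$ is a trivialization of $(\delta L)(E)$ on $\ov X_1$ with $\delta\phi=1$.

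\begin{lem}\label{lem:P}
The functor $P$ is a steady group scheme, and each $P^0(s)$ is divisible.
\end{lem}
\begin{proof}
Let $Q$ be the kernel of
\[\Pic_{\ov X_0/S}\times D_1'\to\Pic_{\ov X_1/S},\qquad(L,E)\mapsto(\delta L)(E).\]
It is steady by Propositions \ref{prop:smooth} and \ref{prop:kernel}. The triples $(L,E,\phi)$ with no condition on $\delta\phi$ form a group $Q'$ which is a $\T_1$-torsor over $Q$. So $Q'$ is a group scheme with the same component groups as $Q$. It is steady, because sections of $Q$ lift after shrinking $S$. As $\delta E=0$, the section $\delta\phi$ is a unit on $\ov X_2$, and $P$ is the kernel of the resulting homomorphism $Q'\to\T_2$. By Proposition \ref{prop:kernel}, $P$ is steady.

The group $(P_s^0)_\red$ maps to the Picard variety of $\ov X_{0,s}$ with kernel contained in a torus. It is therefore semiabelian, and its group of points is divisible.
\end{proof}

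There are homomorphisms $D_0\to P(S)$ and $\T_0\to P^0$, given by $E\mapsto(\OO(E),-\delta E,1)$ and $t\mapsto(\OO,0,\delta t)$. Put $N_s=\pi(P_s)/D_0$. Restricting a triple to the open subschemes $X_{i,s}$ gives a datum.

\begin{lem}\label{lem:theta}
Let $s$ be any point.
\begin{enumerate}[(a)]
\item Restriction gives $\Desc_s(\kappa)=P(s)/(D_0+\T_0(\kappa))$.
\item There is an $n$ such that, for all $a\in P^0(s)$, the datum of $p^na$ comes from $\Pic^0(X_s)$.
\item The composite $\Pic(X_s)\to\Desc_s(\kappa)\to N_s$ induces a map $\theta_s\colon\NS(X_s)\to N_s$, and $\theta_s[1/p]$ is an isomorphism.
\end{enumerate}
\end{lem}
\begin{proof}
Let $T$ be a point or a smooth connected curve, and let $(L,\phi)$ be a datum over $T$. Extend $L$ to the smooth scheme $\ov X_{0,s}\times T$. Then $\phi$ is a rational section of $\delta L$ with divisor $-E\times T$ for some $E\in D_1$, and $\delta\phi=1$ forces $\delta E=0$. Near any given finite subset of $T$ we can rigidify $L$. So on a neighborhood of that subset the datum comes from a morphism to $P_s$. This proves the surjectivity in (a). It also shows that $\Pic^0(X_s)$ maps into the image of $P^0(s)$.

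Suppose that $(L,E,\phi)\in P(s)$ has trivial datum. Then $L$ has a trivialization $\sigma$ on $X_{0,s}$ with $\delta\sigma=\phi$. Subtracting the triple attached to $\operatorname{div}\sigma\in D_0$, we may assume that $\sigma$ trivializes $L$ on $\ov X_{0,s}$. The triple then comes from $\T_0(\kappa)$. Conversely, $D_0$ and $\T_0(\kappa)$ give trivial data. This proves (a) and shows that $\theta_s$ is well defined.

Take $T=(P^0_s)_\red$. By Lemma \ref{lem:descent}, for some $n$ the universal datum over $T$, multiplied by $p^n$, comes from a line bundle $L$ on $X_s\times T$. The bundle $L_a-L_0$ proves (b).

By (a) and Lemma \ref{lem:descent}, $\theta_s[1/p]$ is surjective. If $\theta_s(L)=0$, then the datum of $L$ comes from $P^0(s)$. By (b), $p^nL$ has the same datum as an element of $\Pic^0(X_s)$. By Lemma \ref{lem:descent}, their difference is killed by a power of $p$. This proves (c).
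\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
The group $N_\eb$ is finitely generated by Lemma \ref{lem:P}. Hence $\NS(X_\eb)[1/p]\cong N_\eb[1/p]$ is finitely generated over $\Z[1/p]$. Let $L_1,\dots,L_r$ be the line bundles used to define $\spe_s$. Lift their data to $P(\Omega)$, and spread out the lifts together with the isomorphisms of data. We obtain $\lambda_i\in P(S)$ such that $\theta_s(L_{i,s})$ is the class of $\lambda_{i,s}$ for all $s$.

Apply Remark \ref{rmk:open} with a group $\Lambda$ containing the $\lambda_i$ and the image of $D_0$. For typical $s$ it gives an isomorphism $N_\eb\cong N_s$. Under the maps $\theta$, and after inverting $p$, this isomorphism is $\spe_s$. We conclude by Proposition \ref{prop:exist}(a).
\end{proof}

\section{Proof of Theorem \ref{thm:2} in the normal case}\label{sec:normal}
Let $X\to S$ be separated and of finite type, with $X_\eb$ normal. Treating the components separately, we may assume that $X_\eb$ is integral. We show that $\NS(X_\eb)$ is finitely generated and that $\spe_s$ is an isomorphism for typical $s$.

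\begin{proof}[Proof for $p>0$]
We keep the notation of Section \ref{sec:proof1}. The maps $a_i\colon X_i\to X$ are now proper. To a datum $(L,\phi)$, on a fiber or over $S$, we attach the coherent sheaf
\[\Gs(L,\phi)=\ker\bigl(d_0^*-\phi\,d_1^*\colon a_{0*}L\to a_{1*}d_0^*L\bigr).\]
For finitely many data over $S$, we may assume that its formation commutes with passage to fibers.

For the trivial datum at $\eb$ we have $\Gs=\OO_{X_\eb}$. Indeed, a local section of $\Gs$ is constant on the fibers of the generically \'etale map $a_0$, so it is a rational function on $X_\eb$. It is integral over $\OO_{X_\eb}$, so it is regular by normality. After refining, the same equality holds at every $s$. By the projection formula, $\Gs$ then recovers any line bundle on $X_s$ from its datum. Thus $\Pic(X_s)\to\Desc_s(\kappa)$ is injective. Call the data in its image \emph{effective}. A datum is effective exactly when $\Gs$ is invertible and $a_0^*\Gs\to L$ is an isomorphism. For a datum over $S$ these conditions are constructible. So a datum which is not effective at $\eb$ is, after shrinking $S$, effective at no point.

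Since $P^0(s)$ is divisible, Lemma \ref{lem:theta}(b) shows that the datum of every element of $P^0(s)$ comes from $\Pic^0(X_s)$. It follows that $\theta_s$ is injective, and that the class of $x\in P(s)$ lies in its image exactly when the datum of $x$ is effective. In particular $\NS(X_\eb)$ is finitely generated. It has finite index in $N_\eb$ by Lemma \ref{lem:theta}(c).

Spread out representatives $\mu_1,\dots,\mu_m\in P(\Omega)$ of the nonzero cosets. Their data are not effective at $\eb$, so we may assume that they are effective nowhere. As in the proof of Theorem \ref{thm:1}, for typical $s$ the map $\spe_s$ is the restriction of an isomorphism $N_\eb\cong N_s$ which sends $\mu_{j,\eb}$ to $\mu_{j,s}$. No $\mu_{j,s}$ lies in $\NS(X_s)$, so $\spe_s$ is bijective.
\end{proof}

\begin{proof}[Proof for $p=0$]
We first work over $\Omega$. By Chow's lemma and resolution of singularities, there is a proper birational map $f\colon Y\to X_\eb$, where $Y$ is the complement of a strict normal crossings divisor in a smooth projective variety $\ov Y$. We have $f_*\OO_Y=\OO_{X_\eb}$. For a finite closed subscheme $A\subseteq X_\eb$, the scheme $Y_A=f^{-1}(A)$ is proper, and we put
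\[R_A=\ker(\Pic_{\ov Y/\Omega}\to\Pic_{Y_A/\Omega}).\]
This closed subgroup has a finitely generated component group, and it is reduced because $p=0$. We show that one $A$ already imposes all the conditions.

\begin{claim}\label{cl:1}
There is a finite set $A_0$ of closed points such that $R_{A_0}\subseteq R_x$ for every closed point $x\in X_\eb$.
\end{claim}

Choose a finite set $A_1$ with $\dim R_{A_1}$ minimal. Then $R_{A_1}^0\subseteq R_x$ for all $x$. Write $R_{A_1}(\Omega)=\Lambda+R^0_{A_1}(\Omega)$ with $\Lambda$ finitely generated. Let $T\subseteq X_\eb$ be an integral closed subscheme. The elements of $\Lambda$ give sections of the admissible group scheme $Q=\Pic_{f^{-1}(T)/T}$. Apply Remark \ref{rmk:open} and Proposition \ref{prop:exist}(a) to $T$, over the ground field $\Omega$, testing those sections which lie in $Q^0$. We obtain a refinement of $T$ with a closed point such that any of our sections which vanishes there vanishes identically. Let $x\in T$ be the image of this point. Then $\Lambda\cap R_x\subseteq R_{x'}$ for all closed points $x'$ in a dense open subset of $T$. By noetherian induction, adding finitely many such points $x$ to $A_1$ gives $A_0$.

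\begin{claim}\label{cl:2}
There is a finite subscheme $A$ such that $R_A\subseteq R_{A'}$ for every finite subscheme $A'$.
\end{claim}

Among the $A\supseteq A_0$, minimize first $\dim R_A$ and then the rank of its component group. If $A'\supseteq A$, then $R_{A'}$ has finite index in $R_A$. By Claim \ref{cl:1}, the quotient embeds in the kernel of $\Pic(Y_{A'})\to\Pic((Y_{A'})_\red)$. The units on $(Y_{A'})_\red$ are locally constant, so they lift. The logarithm therefore identifies this kernel with $H^1$ of the nilradical, which is torsion free. Hence $R_{A'}=R_A$, and the claim follows.

Now let $T$ be a smooth variety, and let $L$ be a line bundle on $\ov Y\times T$ defining a morphism $T\to R_A$. By Claim \ref{cl:2}, $L$ is trivial on the preimage of every finite subscheme of $X_\eb\times T$. Fix a closed point of $X_\eb\times T$. The spaces of sections of $L$ on the infinitesimal fibers above it are finite dimensional, so they satisfy the Mittag-Leffler condition. By the theorem on formal functions, $L$ then has a section on a neighborhood of the fiber which vanishes nowhere on the fiber. Consequently $L|_{Y\times T}$ descends to $X_\eb\times T$. This applies to each element of $R_A(\Omega)$ and to the universal bundle over $R_A^0$.

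Spread out $f$, $\ov Y$ and $A$, so that $f_{s*}\OO_{Y_s}=\OO_{X_s}$ for all $s$ and the boundary components are as in Setup \ref{set:cover}. Let $D$ be the group of boundary divisors. The group scheme $R=\ker(\Pic_{\ov Y/S}\to\Pic_{Y_A/S})$ is steady by Propositions \ref{prop:smooth} and \ref{prop:kernel}. Choose $\Lambda\subseteq R(S)$ accordingly, containing the image of $D$. After refining, the elements of $\Lambda$ descend to $X$, and the universal bundle over $R^0$ descends to $X\times_SR^0$.

Pullback embeds $\Pic(X_s)$ in $\Pic(Y_s)=\Pic(\ov Y_s)/D$. Its image lies in $R(s)/D$, because line bundles on $A_s$ are trivial. For typical $s$ we have $R(s)=\Lambda_s+R^0(s)$, so $\Pic(X_s)=R(s)/D$. The descended universal bundle shows that the image of $R^0(s)$ lies in $\Pic^0(X_s)$. Conversely, a family of line bundles on $X_s$ over a smooth connected curve $T$ extends to $\ov Y_s\times T$ and gives a morphism $T\to R_s$. Hence $\NS(X_s)=\pi(R_s)/D$ for typical $s$, and Remark \ref{rmk:open} finishes the proof.
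\end{proof}

\section{Reductions}

\subsection{Deducing the proper case from the normal case}
Let $X\to S$ be proper. By Remark \ref{rmk:open} and Proposition \ref{prop:exist}(a), Theorem \ref{thm:2} follows if $\Pic_{X/S}$ is steady. Section \ref{sec:normal} shows this when $X_\eb$ is normal. We use induction on $\dim X_\eb$, starting from the empty scheme.

Suppose first that $X_\eb$ is reduced. Spread out its normalization and conductor subschemes to flat $S$-schemes $\wt X,Z,\wt Z$ with pushout $X$. The group $\Pic_{\wt X/S}$ is steady by the normal case, and $\Pic_{Z/S}$ is steady by induction. By Proposition \ref{prop:kernel},
\[Q=\ker(\Pic_{\wt X/S}\times\Pic_{Z/S}\to\Pic_{\wt Z/S})\]
is steady. By \eqref{eq:MV}, the map $\Pic(X_s)\to Q(s)$ is surjective, and its kernel is the image of $\OO(\wt Z_s)^\times$. The units of a finite-dimensional $\kappa$-algebra form a connected variety, and gluing along the universal unit shows that this kernel lies in $\Pic^0(X_s)$. Lemma \ref{lem:ext} shows that $\Pic_{X/S}$ is steady.

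In general, $X_\eb$ is obtained from its reduction by finitely many square-zero thickenings. So suppose that $X'\subseteq X$ is defined by an ideal $I$ with $I^2=0$, and that $\Pic_{X'/S}$ is steady. We may assume that $X$, $X'$ and $I$ are $S$-flat, and that the higher direct images of $I$ on $S$ are locally free and commute with base change. Let $V$ be the vector group attached to the second one. The sequence
\[0\to I\to\OO_X^\times\to\OO_{X'}^\times\to1\]
and its base changes define a homomorphism $\Pic_{X'/S}\to V$. Its kernel $Q$ is steady by Proposition \ref{prop:kernel}. The map $\Pic(X_s)\to Q(s)$ is surjective. Its kernel is the image of the vector space $H^1(X_s,I_s)$, which lies in $\Pic^0(X_s)$. Lemma \ref{lem:ext} applies again, and Theorem \ref{thm:2} is proved. \qed

\subsection{Proof of Theorem \ref{thm:3}}
Take $K=\ov k$, and let $S$ be a reduced irreducible component of $B_K$. By Section \ref{sec:proof1}, we have $\rho(X_s)=\rho(X_\eb)$ for typical $s$. Proposition \ref{prop:exist}(b) gives a model $B'$ of a refinement of $S$ over a finite extension of $k$, and a cover $T$ of a dense open subset of $B'$, such that the equality holds above $H(T)$. Taking the extension large enough, we have a dominant, generically finite map $B'\to B$. After shrinking, $T\to B'\to B$ are finite surjections. A closed point of $B$ with a single preimage in $T$ is then the image of a point of $H(T)$. This proves that the exceptional set is sparse. The remaining assertions follow from the application of Hilbert's theorem in Section \ref{sec:sparse}. \qed

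\section{Proof of Theorem \ref{thm:4}}\label{sec:counter}
Let $t_1,\dots,t_r$ be a transcendence basis of $K$ over its prime field, and let $u$ be the coordinate on $S=\A^1\setminus\{0,1\}$. We first write down a linear system which is solvable at the closed points of $S$ but not at $\eb$. We then make its solvability the condition for a line bundle to lift to a thickening.

\subsection{A linear system}
Let $A_1,\dots,A_{b-1}\in\mathrm{GL}_3(\OO(S))$ be the list consisting of
\[\diag(1,u,1),\qquad\diag(1,t_j,t_j)\ \ (1\leq j\leq r),\qquad(z_0,z_1,z_2)\mapsto(z_0,z_1+z_0,z_2+z_0),\]
and their inverses. We encode products of these matrices by expansions in base $b$, as in the theory of regular sequences \cite{AS}. For $F\in\OO(S)[x,y]^3$, define $\alpha_iF$ and $\beta_iF$ by
\[F=\sum_{i=0}^{b-1}x^i(\alpha_iF)(x^b,y)=\sum_{i=0}^{b-1}y^i(\beta_iF)(x,y^b).\]
Denote the three coordinates of a vector by superscripts $(0),(1),(2)$. Put
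\[\Psi(F,F')=\Bigl((\beta_iF'-A_i\alpha_iF)_{1\leq i<b},\ (\beta_0F')^{(1)},\ (\beta_0F')^{(2)},\ (\alpha_0F)^{(1)},\ (\alpha_0F)^{(2)}(1,1)\Bigr).\]
The map $\Psi$ is a surjection onto $\OO(S)[x,y]^{3b}\oplus\OO(S)$, since $\alpha_0F$ and the $\beta_iF'$ can be chosen freely. Let $c=(0,\dots,0,1)$.

\begin{lem}\label{lem:system}
At a point $s$, the equation $\Psi(F,F)=c$ has a solution $F\in\kappa[x,y]^3$ if and only if $s\in S(K)$.
\end{lem}
\begin{proof}
Write $F=\sum F_{m,n}x^my^n$ and $e=(1,0,0)$. On $\Z_{\geq0}^2$, draw an arrow labelled $i$ from $(bm+i,n)$ to $(m,bn+i)$ for all $m,n\geq0$ and $1\leq i<b$. A vertex has one outgoing arrow if $b$ does not divide its first coordinate, and none otherwise. The same holds for incoming arrows and the second coordinate. Along an arrow the first coordinate strictly decreases and the second strictly increases. The graph is therefore a disjoint union of finite paths. Every word $i_1\cdots i_h$ labels one of them, namely the path starting at $(i_1+i_2b+\dots+i_hb^{h-1},0)$.

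The equation $\Psi(F,F)=c$ says four things. The coefficient $F_{m,n}$ is multiplied by $A_i$ along each arrow labelled $i$. It is a multiple of $e$ at the start of each path. Its middle coordinate vanishes at the end of each path. Finally, the last coordinates at the ends of the paths add up to $1$. So a solution exists exactly when the orbit of $e$ under the $A_i$ contains a vector $(1,0,z)$ with $z\neq0$.

Conjugating the unipotent generator by the diagonal ones shows that this orbit consists of the vectors $(1,g(u),g(1))$, where $g$ is a Laurent polynomial in one variable with coefficients in the subring of $K$ generated by the $t_j^{\pm1}$. At $\eb$, the equality $g(u)=0$ forces $g=0$, and then $g(1)=0$. For $s\in S(K)$, let $g$ be the minimal polynomial of $s$ over the subfield generated by the $t_j$, with denominators cleared. Then $g(s)=0$, and $g(1)\neq0$ because $s\neq1$.
\end{proof}

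\subsection{A nonreduced family}
Products in the following constructions are taken over $S$. Let $\wt W=\A^2\times\PP^1$ and $V=\A^2$. Pinch $\wt W$ along the finite map $\A^2\times\{0,\infty\}\to V$ given by
\[(x,y,0)\mapsto(x^b,y),\qquad(x,y,\infty)\mapsto(x,y^b).\]
We obtain $\nu\colon\wt W\to W$ with $V\subseteq W$. By \eqref{eq:MV}, $\Pic(W_s)$ is an extension of $\Z$, given by the degree, by $\kappa^\times$, given by the gluing parameter.

Let $w$ be the section $(1,1)$ of $V$. Put $\Ns=\nu_*\OO_{\wt W}^3$ and $\Ms=\OO_V^{3b}\oplus\OO_w$. The maps $F\mapsto\alpha_i(F|_0)$ and $F\mapsto\beta_i(F|_\infty)$ are $\OO_W$-linear. Hence
\[\Phi\colon\Ns\to\Ms,\qquad F\mapsto\Psi(F|_0,F|_\infty)\]
is a surjection of coherent sheaves. We view $c$ as a global section of $\Ms$.

Let $Z_0=W\times\PP^1$, and let $\omega$ be the sheaf of differentials of the new factor $\PP^1$. There is a derivation
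\[\partial\colon\OO_{Z_0}\to\Ms\boxtimes\omega,\qquad\partial f=c\otimes d(f|_{w\times\PP^1}).\]
Give $\OO_{Z_0}\oplus(\Ns\boxtimes\omega)$ the ring structure in which the second summand has square zero, and consider the subring
\[\OO_Z=\{(f,g):\Phi(g)=\partial f\}.\]
It is a square-zero extension of $\OO_{Z_0}$ by the coherent sheaf $(\ker\Phi)\boxtimes\omega$, so it defines a scheme $Z$ of finite type over $S$. As the kernel of a surjection of $S$-flat sheaves, it is $S$-flat and commutes with base change.

The maps $(f,g)\mapsto(f,g/f)$ and $(f,h)\mapsto\Phi(h)-\partial f/f$ give, on each fiber, an exact sequence
\[1\to\OO_Z^\times\to\OO_{Z_0}^\times\times(\Ns\boxtimes\omega)\to\Ms\boxtimes\omega\to0.\]
We have $H^0(\PP^1,\omega)=0$ and $H^1(\PP^1,\omega)=\kappa$, normalized so that the $d\log$ class of a line bundle is its degree. Taking cohomology and using the K\"unneth formula, we find
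\begin{equation}\label{eq:picZ}
\Pic(Z_s)=\{(L,F)\in\Pic(Z_{0,s})\times\kappa[x,y]^3:\Psi(F,F)=\deg_2(L)\,c\}.
\end{equation}
Here $\Pic(Z_{0,s})=\Pic(W_s)\oplus\Z$, and $\deg_2$ is the degree on the new factor. By Lemma \ref{lem:system}, the image of the bidegree $\Pic(Z_s)\to\Z^2$ is $\Z^2$ for $s\in S(K)$. For $s=\eb$ it is $\Z\oplus p\Z$, since there $\deg_2(L)$ must vanish in $\kappa$.

An element of bidegree zero is a pair $(a,F)$ with $a\in\kappa^\times$ and $\Psi(F,F)=0$. Let $T=\G_m\times\A^1$ over $\kappa$, with coordinates $(a',v)$. The same exact sequence on $Z_s\times T$ shows that $(a',vF)$ defines a family of line bundles over $T$. It connects $(a,F)$ to the trivial bundle.

\subsection{An integral family}
Let $\wt X=\wt W\times\PP^1\times\A^3$. Let $\wt Z\subseteq\wt X$ be defined by the square of the ideal of the origin in $\A^3$, so that $\OO_{\wt Z}=\OO\oplus\OO^3$ on $\wt W\times\PP^1$. Choose an injection $\omega\to\OO_{\PP^1}$ defined over $K$. It induces a finite surjection $\wt Z\to Z$ whose map on structure sheaves is injective on every fiber.

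Let $X$ be the pinching of $\wt X$ along this map. It is flat and of finite type over $S$, and it is separated because $\wt X\to X$ is a finite surjection. The sheaf $\OO_{X_s}$ embeds in the direct image of $\OO_{\wt X_s}$. Hence $X_s$ is integral, with normalization $\wt X_s=\PP^1\times\PP^1\times\A^5$.

Let $T$ be a point or $\G_m\times\A^1$. Since $H^1(\wt W_s\times\PP^1\times T,\OO)=0$, we have
\[\Pic(\wt X_s\times T)=\Pic(\wt Z_s\times T)=\Z^2.\]
By \eqref{eq:MV}, the map $\Pic(X_s\times T)\to\Pic(Z_s\times T)$ is surjective, and it preserves bidegrees. So the same bidegrees occur on $X_s$ as on $Z_s$.

It remains to see that a line bundle of bidegree zero on $X_s$ is algebraically trivial. By lifting the family constructed after \eqref{eq:picZ}, we may assume that it is trivial on $Z_s$. By \eqref{eq:MV}, it then comes from an element $(a,F)$ of $\OO(\wt Z_s)^\times=\kappa^\times\times\kappa[x,y]^3$. The unit $(a',vF)$ on $\wt Z_s\times\G_m\times\A^1$ gives a family connecting it to the trivial bundle.

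The bidegree is constant in connected families. It therefore identifies $\NS(X_s)$ with $\Z^2$ for all $s\in S(K)$, and $\NS(X_\eb)$ with $\Z\oplus p\Z$. Under these identifications, specialization is the inclusion. This proves Theorem \ref{thm:4}. \qed

\end{document}
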